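\documentclass[a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem,amsmath,amssymb,amsthm}
\usepackage{lmodern,fullpage,tikz}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\sP}{P}
\DeclareMathOperator{\E}{E}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Asymptotic direction of a ballistic planar random walk\\ under nonuniform mixing: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

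\begin{document}
\maketitle

\begin{abstract}
We consider a nearest-neighbor random walk on $\ZZ^2$ that is ballistic upwards, in a stationary random environment whose vertical correlations decay with a polynomial exponent $\alpha$. Allasia proved that such a walk has an asymptotic direction. We give a short, self-contained proof of this theorem, based on a comparison of quenched exit probabilities and on a squaring inequality. The proof does not need the original assumption on cut lines, covers every $\alpha>0$ instead of $\alpha>12$, and improves the rate of convergence from $n^{-\alpha/4}$ to $n^{-\alpha}$.
\end{abstract}

\section{Introduction}

One of the first questions about a random walk in a random environment $(Z_n)$ on $\ZZ^d$ is whether it obeys a law of large numbers (LLN), or at least whether $Z_n/|Z_n|$ has a limit, called the asymptotic direction. For $d\ge2$, most answers come from renewal structures. These give a LLN \cite{SZ} and an asymptotic direction \cite{Sim} for suitably transient walks in i.i.d.\ environments. Approximate renewal structures do the same under uniform mixing conditions \cite{CZ,GR}.

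A bound on covariances is too weak for these methods. For one-dimensional dynamic environments, Blondel, Hil\'ario and Teixeira \cite{BHT} nevertheless obtained a LLN from such a bound, by combining multi-scale renormalization with the fact that nearest-neighbor trajectories stay ordered. Allasia extended their method to finite-range jumps in \cite{All23a}, and to static environments on $\ZZ^2$ in \cite{All23b}. Other routes have since been found for dynamic environments with more structure, such as a random Markov property \cite{ABBT} or monotonicity in a density parameter \cite{CP}. No such structure is assumed here.

The subject of this paper is the main theorem of \cite{All23b}. It states that a planar walk has an asymptotic direction, with deviations of probability $O(n^{-\alpha/4})$, if the environment mixes with exponent $\alpha>12$ and the walk satisfies quenched estimates on its vertical speed and on its first cut line. The original proof couples the walks from all starting points and keeps track of their histories. It establishes a barrier property by removing loops one at a time. It then introduces trapped points, threatened points and threatened paths, and runs four inductions over scales.

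Our proof uses none of these objects and has a single renormalization. Write $Z_n=(X_n,Y_n)$, let $\tau_H$ be the hitting time of height $H$, and set
\[
q(v)=\liminf_{H\to\infty}\PP(X_{\tau_H}>vH),\qquad v_+=\inf\{v,\ q(v)=0\}.
\]
First, planarity and the strong Markov property let us compare the quenched exit probabilities from two starting points, without any coupling. Thus the random position of the walk can always be replaced by a deterministic point on its right. From this we derive two inequalities, for small $\delta>0$:
\[
q(v_+-\delta)\ge c\,\delta^2\qquad\text{and}\qquad q(v_+-\delta/4)\le q(v_+-\delta)^2 .
\]
The first is a by-product of the renormalization that gives the rate of convergence. The second comes from looking at three consecutive strips. The two are compatible only if $q=1$ to the left of $v_+$, and this identifies the direction.

Several ideas are borrowed. The limiting directions $v_\pm$, the renormalization through two distant bad strips, and the principle that a delay cannot be recovered without exceeding $v_+$ all come from \cite{BHT}. Reading the walk at the times $\tau_H$, with margins of order $\sqrt H$, comes from \cite{All23b}. Arcanjo, Baldasso, Hil\'ario and dos Santos \cite[Lemma 5.6]{ABHS} already use a delay, obtained there from threatened points, to make the probability of exceeding a speed just below $v_+$ small. Our squaring inequality plays that role. Finally, our comparison of exit probabilities is related to Fomin's total positivity of planar hitting matrices \cite{Fom}. Its proof stops two crossing walks on the level sets of a harmonic function, as is done for the planar zero-one law in \cite{ZM,Zer}.

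\paragraph{Outline of the paper.}
Section \ref{s:framework} describes the model and states the result, Theorem \ref{t:direction}. Section \ref{s:tools} reduces it to an estimate on $X_{\tau_H}$, and proves the comparison of exit probabilities and the decoupling that follows from it. Section \ref{s:limiting} bounds the deviations beyond the two limiting directions, and Section \ref{s:equality} shows that these directions are equal. Section \ref{s:applications} records what the weaker assumptions give in two examples.

\paragraph{Conventions.}
\begin{itemize}[leftmargin=*,itemsep=0pt]
\item We write $\NN=\{0,1,\dots\}$ and $\NN^*=\NN\setminus\{0\}$. The coordinates $\pi_1(z)$ and $\pi_2(z)$ of $z\in\RR^2$ are called its abscissa and its height, and $|z|$ is its Euclidean norm.
\item The letter $C$ stands for a positive constant whose value may vary, while $c_0,c_1,\dots$ are fixed. These depend only on the constants in the assumptions. The constant in $O(\cdot)$ may depend on everything except the variable that tends to infinity.
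\end{itemize}

\section{Framework}\label{s:framework}

\subsection{Environment}

Let $S$ be a measurable space. The environment is a random element $\omega$ of $S^{\ZZ^2}$, with law $\sP$ and expectation $\E$.

\begin{assumption}[Translation invariance]\label{a:invariance}
The law $\sP$ is invariant under the translations of $\ZZ^2$.
\end{assumption}

A box is a set $[a_1,b_1)\times[a_2,b_2)\subseteq\RR^2$. Its width is $b_1-a_1$ and its height is $b_2-a_2$. The separation of two boxes is the distance between their projections on the vertical axis.

\begin{definition}\label{d:mixing}
The environment mixes vertically with size parameters $(a,b)$ and exponent $\alpha$ if there is $c_0>0$ with the following property. Let $h>0$, and let $B,B'$ be boxes with widths at most $ah$, heights at most $bh$ and separation at least $h$. If $f$ and $f'$ are measurable $\{0,1\}$-valued functions of $\omega|_{B\cap\ZZ^2}$ and $\omega|_{B'\cap\ZZ^2}$ respectively, then
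\begin{equation}\label{e:mixing}
\E[ff']\le\E[f]\E[f']+c_0h^{-\alpha}.
\end{equation}
\end{definition}

Inequality \eqref{e:mixing} extends to $[0,1]$-valued functions, by writing $f=\int_0^1\mathbf 1_{f>s}\,\mathrm ds$ and likewise for $f'$.

\subsection{Random walk}

Fix a probability kernel $\kappa$ from $S$ to the four unit vectors of $\ZZ^2$. Under the quenched law $\PP^\omega_z$, the process $Z_n=(X_n,Y_n)$ is the Markov chain that starts at $z$ and jumps from $w$ to $w+e$ with probability $\kappa(\omega(w),e)$. We omit $z$ when it is the origin. The annealed law is $\PP=\int\PP^\omega\,\mathrm d\!\sP(\omega)$.

\begin{assumption}[Ballisticity]\label{a:ballistic}
There are $c_1,\beta>0$ such that, $\sP$-almost surely,
\[
\forall n\in\NN,\qquad \PP^\omega(Y_n\le n/\beta)\le c_1^{-1}e^{-c_1n}.
\]
\end{assumption}

\begin{assumption}[Mixing]\label{a:mixing}
The environment mixes vertically with size parameters $(2(2\beta+1),3)$ and some exponent $\alpha>0$.
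\end{assumption}

These three assumptions are in force throughout. They are those of \cite{All23b}, without the cut line assumption and without the requirement $\alpha>12$. Since $Y_n\le n$, we have $\beta>1$. By translation invariance, the set $\mathcal A$ of environments such that
\begin{equation}\label{e:ballistic}
\forall z\in\ZZ^2,\ \forall n\in\NN,\qquad \PP^\omega_z(Y_n-Y_0\le n/\beta)\le c_1^{-1}e^{-c_1n}
\end{equation}
has full measure.

\begin{theorem}[Asymptotic direction]\label{t:direction}
There is a deterministic unit vector $\chi$ with $\pi_2(\chi)>0$ such that $Z_n/|Z_n|\to\chi$, $\PP$-almost surely. Furthermore, for every $\varepsilon>0$ there is $K_\varepsilon<\infty$ such that
\[
\forall n\in\NN^*,\qquad \PP\bigl(\bigl|Z_n-|Z_n|\chi\bigr|\ge\varepsilon|Z_n|\bigr)\le K_\varepsilon\, n^{-\alpha}.
\]
With $\nu=\pi_1(\chi)/\pi_2(\chi)$, we also have $X_n/Y_n\to\nu$ almost surely, and $\PP(|X_n-\nu Y_n|\ge\varepsilon|Y_n|)\le K_\varepsilon\, n^{-\alpha}$.
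\end{theorem}

\section{Key properties and tools}\label{s:tools}

\subsection{Reduction to hitting times}

For $y\in\ZZ$, let $\tau_y=\inf\{n\in\NN,\ Y_n=y\}$. If $\omega\in\mathcal A$ and the walk starts at height at most $y$, this time is almost surely finite by \eqref{e:ballistic}. We will deduce Theorem \ref{t:direction} from the next lemma, which is proved in Sections \ref{s:limiting} and \ref{s:equality}.

\begin{lemma}\label{l:hitting}
There is $\nu\in\RR$ such that $\PP(|X_{\tau_H}-\nu H|>\varepsilon H)=O(H^{-\alpha})$ for every $\varepsilon>0$.
\end{lemma}

\subsection{Localization}

Let $H\ge4$ be an integer. The objects defined in the rest of this section depend on $H$, although the notation does not show it.

\begin{definition}
A \emph{climb} from $z\in\ZZ^2$ is a nearest-neighbor path $\gamma=(\gamma_0,\dots,\gamma_T)$ that starts at $z$ and ends at its first visit to height $\pi_2(z)+H$. It is \emph{regular} if
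\[
\pi_2(\gamma_n)-\pi_2(z)>n/\beta\qquad\text{whenever }\sqrt H\le n\le T.
\]
We denote by $\cR_z$ the set of regular climbs from $z$. For a set $\Gamma$ of climbs from $z$, we write $\PP^\omega_z(\Gamma)$ for the probability that the walk stopped at time $\tau_{\pi_2(z)+H}$ belongs to $\Gamma$.
\end{definition}

\begin{fact}\label{f:regular}
For $\omega\in\mathcal A$ and $z\in\ZZ^2$, we have $\PP^\omega_z(\cR_z)\ge1-CH^{-\alpha}$. Every $\gamma\in\cR_z$ has the following properties.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Its length satisfies $T<\beta H$. In particular $\cR_z$ is finite.
\item Its points of height at most $\pi_2(z)$ are at distance less than $\sqrt H$ from $z$.
\item The points $\gamma_0,\dots,\gamma_{T-1}$ lie in the box $B(z)=z+[-\beta H,\beta H)\times[-H/2,H)$.
\end{enumerate}
\end{fact}

\begin{proof}
The estimate follows by summing \eqref{e:ballistic} over $n\ge\sqrt H$. Since $T\ge H\ge\sqrt H$, regularity at time $T$ gives (i). A regular climb can be at height at most $\pi_2(z)$ only at times $n<\sqrt H$, which gives (ii). Point (iii) follows from (i), (ii) and $\sqrt H\le H/2$.
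\end{proof}

For the walk started at the origin and $j\in\NN$, we set
\[
\xi_j=X_{\tau_{jH}},\qquad R_j=\{\text{the climb performed between times $\tau_{jH}$ and $\tau_{(j+1)H}$ is regular}\}.
\]
By Fact \ref{f:regular} and the quenched strong Markov property,
\begin{equation}\label{e:R}
\PP(R_j^c)\le CH^{-\alpha},\qquad\text{and}\qquad \tau_{(j+1)H}-\tau_{jH}<\beta H\ \text{ on }R_j.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:direction} assuming Lemma \ref{l:hitting}]
Let $D_k=X_k-\nu Y_k$. Fix $\eta\in(0,1)$, let $r=\lceil1/\eta\rceil$, and take $H=\lceil\eta n\rceil$ with $n$ large. By Lemma \ref{l:hitting} and \eqref{e:R}, outside an event of probability $O(n^{-\alpha})$, for every $j<r$ the event $R_j$ occurs and $|D_{\tau_{jH}}|\le H$. Since $\tau_{rH}\ge rH\ge n$, every time $k\le n$ is then within $\beta H$ of some $\tau_{jH}$ with $j<r$. Hence $|D_k|\le H+(1+|\nu|)\beta H$. As $\eta$ is arbitrary,
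\begin{equation}\label{e:max}
\forall\varepsilon>0,\qquad\PP\Bigl(\max_{k\le n}|D_k|\ge\varepsilon n\Bigr)=O(n^{-\alpha}).
\end{equation}
The Borel--Cantelli lemma along $n=2^i$ gives $D_n/n\to0$ almost surely.

Let $\chi=(\nu,1)/\sqrt{1+\nu^2}$. If $Y_n>n/\beta$, the point $w=Y_n(\nu,1)$ satisfies $w=|w|\chi$ and $|Z_n-w|=|D_n|$, so that
\[
\bigl|Z_n-|Z_n|\chi\bigr|\le2|D_n|\qquad\text{and}\qquad|Z_n|\ge Y_n>n/\beta.
\]
By Assumption \ref{a:ballistic}, the condition $Y_n>n/\beta$ fails with exponentially small probability, and almost surely for only finitely many $n$. All the claims now follow from \eqref{e:max} and $D_n/n\to0$.
\end{proof}

\subsection{A barrier inequality}

The next proposition replaces the monotonicity of \cite{BHT} and the barrier property of \cite{All23b}. For $t\in\RR$, we split $\cR_z$ into $\cR_z^{>t}$ and $\cR_z^{\le t}$ according to the abscissa of the endpoint of the climb.

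\begin{proposition}\label{p:barrier}
Let $\omega\in\mathcal A$ and $t\in\RR$. If $z=(x,y)$ and $z'=(x',y)$ are points of $\ZZ^2$ with $x'\ge x+2\sqrt H$, then
\[
\PP^\omega_z(\cR_z^{>t})+\PP^\omega_{z'}(\cR_{z'}^{\le t})\le1.
\]
\end{proposition}

\begin{proof}
We may assume that $\cR_z^{>t}$ is not empty. We first check that every $\gamma\in\cR_z^{>t}$ shares a vertex with every $\gamma'\in\cR_{z'}^{\le t}$. From their last visits to height $y$ onwards, both paths stay in the strip $\RR\times[y,y+H]$ and cross it from bottom to top. At the bottom, $\gamma$ is on the left of $\gamma'$, by Fact \ref{f:regular}(ii). At the top, it is on the right. By planarity the two paths intersect, and being lattice paths, they have a common vertex.

Let $\tau=\tau_{y+H}$, and let $g(w)=\PP^\omega_w(X_\tau>t)$ for $w$ of height at most $y+H$. Set
\[
s=\max_{\gamma\in\cR_z^{>t}}\ \min_{w\in\gamma}\ g(w).
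\]
Every path of $\cR_z^{>t}$ visits the set $\{g\le s\}$. If $\sigma$ is the hitting time of this set, the strong Markov property gives
\[
\PP^\omega_z(\cR_z^{>t})\le\PP^\omega_z(\sigma\le\tau,\ X_\tau>t)=\EE^\omega_z\bigl[\mathbf 1_{\sigma\le\tau}\,g(Z_\sigma)\bigr]\le s.
\]
A path that attains the maximum is contained in $\{g\ge s\}$, and every path of $\cR_{z'}^{\le t}$ meets it. So, if $\sigma'$ is the hitting time of $\{g\ge s\}$,
\[
\PP^\omega_{z'}(\cR_{z'}^{\le t})\le\PP^\omega_{z'}(\sigma'\le\tau,\ X_\tau\le t)=\EE^\omega_{z'}\bigl[\mathbf 1_{\sigma'\le\tau}\,(1-g(Z_{\sigma'}))\bigr]\le1-s.\qedhere
\]
\end{proof}

\subsection{Decoupling}

For $v,b\in\RR$ and $j\in\NN$, we define
\[
p_H(v)=\PP(X_{\tau_H}>vH)\qquad\text{and}\qquad A_j(b,v)=\bigl\{\xi_j\le b,\ \ \xi_{j+1}>b+vH+3\sqrt H\bigr\}.
\]
On $A_j(b,v)$, between heights $jH$ and $(j+1)H$, the walk overtakes a deterministic segment whose direction is close to $v$. The next proposition is the only place where mixing is used.

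\begin{proposition}\label{p:decoupling}
For all $v,b,b'\in\RR$ and $i,j\in\NN$ with $j\ge i+2$,
\begin{align}
\PP(A_i(b,v))&\le p_H(v)+CH^{-\alpha},\label{e:one}\\
\PP\bigl(A_i(b,v)\cap A_j(b',v)\bigr)&\le p_H(v)^2+CH^{-\alpha}.\label{e:two}
\end{align}
\end{proposition}

\begin{proof}
Consider the deterministic point $z_i=(\lceil b+2\sqrt H\rceil,iH)$. Let $t=\pi_1(z_i)+vH$, so that $t\le b+vH+3\sqrt H$, and set
\[
f_i(\omega)=1-\PP^\omega_{z_i}(\cR_{z_i}^{\le t}).
\]
By Fact \ref{f:regular}(iii), $f_i$ depends only on the environment in $B(z_i)$. By translation invariance and \eqref{e:R},
\begin{equation}\label{e:mean}
\E[f_i]=1-\PP\bigl(R_0\cap\{\xi_1\le vH\}\bigr)\le p_H(v)+CH^{-\alpha}.
\end{equation}
Let $\mathcal F_i$ be the $\sigma$-algebra generated by the walk up to time $\tau_{iH}$. On $\{\xi_i\le b\}$, Proposition \ref{p:barrier} applies with $z=(\xi_i,iH)$ and $z'=z_i$. Hence, for $\omega\in\mathcal A$, the strong Markov property gives
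\begin{equation}\label{e:conditional}
\PP^\omega\bigl(A_i(b,v)\cap R_i\mid\mathcal F_i\bigr)\le f_i(\omega).
\end{equation}
Integrating, and using \eqref{e:mean} and \eqref{e:R}, we obtain \eqref{e:one}.

Define $z_j$ and $f_j$ in the same way from $j$ and $b'$. The event $A_i(b,v)\cap R_i$ belongs to $\mathcal F_j$. Applying \eqref{e:conditional} at index $j$ and then at index $i$, we get
\[
\PP^\omega\bigl(A_i(b,v)\cap R_i\cap A_j(b',v)\cap R_j\bigr)\le f_i(\omega)f_j(\omega).
\]
With $h=H/2$, the boxes $B(z_i)$ and $B(z_j)$ have width $4\beta h$, height $3h$ and separation $(j-i-3/2)H\ge h$. Therefore $\E[f_if_j]\le\E[f_i]\E[f_j]+c_0h^{-\alpha}$, and \eqref{e:two} follows from \eqref{e:mean} and \eqref{e:R}.
\end{proof}

\section{Limiting directions}\label{s:limiting}

\subsection{Definitions and main results}

\begin{definition}
For $v\in\RR$, let $\tilde p_H(v)=\PP(X_{\tau_H}<vH)$, and set
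\begin{align*}
q(v)&=\liminf_{H\to\infty}p_H(v), & v_+&=\inf\{v\in\RR,\ q(v)=0\},\\
\tilde q(v)&=\liminf_{H\to\infty}\tilde p_H(v), & v_-&=\sup\{v\in\RR,\ \tilde q(v)=0\}.
\end{align*}
\end{definition}

The functions $p_H$ and $q$ are non-increasing. Since $|X_{\tau_H}|<\beta H$ on $R_0$, we have $q(-\beta)=1$ and $q(\beta)=0$. Thus $v_+\in[-\beta,\beta]$, and similarly $v_-\in[-\beta,\beta]$.

\begin{lemma}[Deviation bounds]\label{l:deviation}
For every $\varepsilon>0$,
\begin{equation}\label{e:upper}
p_H(v_++\varepsilon)=O(H^{-\alpha})\qquad\text{and}\qquad\tilde p_H(v_--\varepsilon)=O(H^{-\alpha}).
\end{equation}
Moreover, there is $c_2>0$ such that for every $\varepsilon\in(0,1]$,
\begin{equation}\label{e:lower}
q(v_+-2\varepsilon)\ge c_2\,\varepsilon^2.
\end{equation}
\end{lemma}

\begin{lemma}\label{l:equality}
The directions $v_-$ and $v_+$ are equal.
\end{lemma}

Lemma \ref{l:hitting} follows at once from these two lemmas, with $\nu=v_-=v_+$.

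\subsection{Deviation bounds: proof of Lemma \ref{l:deviation}}

\subsubsection{Change of scale}

A walk that ends far to the right of a line issued from the origin has overtaken both this line and a parallel line further right. If the two lines are far enough apart, this takes place in two non-adjacent strips.

\begin{lemma}\label{l:scale}
There is $c_3\ge1$ such that for all $v\ge-\beta$ and all integers $L\ge H\ge4$,
\[
p_L\Bigl(v+\frac{6\beta H}{L}+\frac3{\sqrt H}\Bigr)\le c_3\Bigl(\frac LH\Bigr)^2\max\bigl(p_H(v)^2,\,H^{-\alpha}\bigr).
\]
\end{lemma}

\begin{proof}
Let $r=\lfloor L/H\rfloor$, $a=vH+3\sqrt H$ and $W_j=\xi_j-ja$. Note that $a\ge-\beta H$. The left-hand side is the probability that $X_{\tau_L}>aL/H+6\beta H$. Suppose that this event occurs, together with $R_0,\dots,R_r$. Then $W_0=0$ and $W_{j+1}-W_j\le2\beta H$ for $j\le r$. Since $\tau_{rH}\le\tau_L\le\tau_{(r+1)H}$, we also have
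\[
W_r\ge X_{\tau_L}-\beta H-ra>a\,(L/H-r)+5\beta H\ge4\beta H.
\]
Let $i$ be the first index such that $W_{i+1}>0$, and $j$ the first index such that $W_{j+1}>4\beta H$. Then $i\le j<r$, and both $A_i(ia,v)$ and $A_j(ja+4\beta H,v)$ occur. As $W_i\le0$, both $W_{i+1}$ and $W_{i+2}$ are at most $4\beta H$, so $j\ge i+2$. By \eqref{e:two}, \eqref{e:R} and a union bound over $(i,j)$, the left-hand side is at most
\[
r^2\bigl(p_H(v)^2+CH^{-\alpha}\bigr)+(r+1)\,CH^{-\alpha}.\qedhere
\]
\end{proof}

\subsubsection{Renormalization}

We now iterate Lemma \ref{l:scale}, keeping track of how small the initial probability has to be.

\begin{proposition}\label{p:criterion}
Let $c_2=(56\beta)^{-2}/(8c_3)$. If $v\in\RR$ and $\varepsilon\in(0,1]$ satisfy $q(v)<c_2\varepsilon^2$, then $p_L(v+\varepsilon)=O(L^{-\alpha})$.
\end{proposition}

\begin{proof}
Since $q(v)<1$, we have $v\ge-\beta$.

\emph{Choice of parameters.} Let $m$ be the smallest integer such that $28\beta\,2^{-m}\le\varepsilon$. Then $m\ge1$ and $2^{-m}>\varepsilon/(56\beta)$. Let $v_m=v$, let $H_m$ be an integer chosen below, and for $k\ge m$ set
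\[
H_{k+1}=2^kH_k,\qquad v_{k+1}=v_k+7\beta\,2^{-k},\qquad\rho_k=c_3^{-1}\,4^{-k-1}\,2^{-2^{k-m}}.
\]
These sequences satisfy
\[
v_k\le v+\varepsilon/2,\qquad\rho_{k+1}=c_3\,4^k\rho_k^2,\qquad\rho_m=4^{-m}/(8c_3)>q(v).
\]
By the last inequality, there are arbitrarily large $H_m$ with $p_{H_m}(v)\le\rho_m$. We choose one so large that
\begin{equation}\label{e:large}
\forall k\ge m,\qquad 3/\sqrt{H_k}\le2^{-k}\quad\text{and}\quad c_3\,(H_{k+2}/H_k)^2\,H_k^{-\alpha}\le H_{k+2}^{-\alpha/2}.
\end{equation}
This is possible. Indeed $H_{k+2}=2^{2k+1}H_k$, so each condition only asks $H_k$ to exceed a fixed exponential function of $k$, whereas $H_k=2^{m+\dots+(k-1)}H_m$.

\emph{Induction.} We claim that for every $k\ge m$,
\begin{equation}\label{e:induction}
p_{H_k}(v_k)\le\max\bigl(\rho_k,\,H_k^{-\alpha/2}\bigr).
\end{equation}
This holds for $k=m$. Assume that it holds for some $k$, and let $H_{k+1}\le L\le H_{k+2}$. We have $6\beta H_k/L+3/\sqrt{H_k}\le7\beta\,2^{-k}$, so Lemma \ref{l:scale} gives
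\begin{equation}\label{e:step}
p_L(v_{k+1})\le\max\Bigl(c_3(L/H_k)^2\rho_k^2,\ \ c_3(L/H_k)^2H_k^{-\alpha}\Bigr).
\end{equation}
By \eqref{e:large}, the second term in the maximum is at most $L^{-\alpha/2}$. For $L=H_{k+1}$, the first term equals $\rho_{k+1}$. This proves \eqref{e:induction} for $k+1$.

\emph{Conclusion.} We have $\rho_k\le2^{-2^{k-m}}$ and $H_k\le2^{k^2}H_m$. So for $k$ large, the second term in \eqref{e:step} is the larger one. It follows that $p_L(v+\varepsilon/2)\le L^{-\alpha/2}$ for all large $L$. Finally, apply Lemma \ref{l:scale} to the direction $v+\varepsilon/2$, with $H=\lfloor\varepsilon L/(24\beta)\rfloor$. For $L$ large, this gives $p_L(v+\varepsilon)\le c_3(L/H)^2H^{-\alpha}=O(L^{-\alpha})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:deviation}]
We may assume that $\varepsilon\le1$. Since $q(v_++\varepsilon/2)=0$, Proposition \ref{p:criterion} with $\varepsilon/2$ in place of $\varepsilon$ gives the first bound in \eqref{e:upper}. The second bound is the first one for the model reflected in the vertical axis. This model satisfies the same assumptions, because the reflection of a box contains the same lattice points as some box with the same width and vertical projection.

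If \eqref{e:lower} failed, Proposition \ref{p:criterion} would give $q(v_+-\varepsilon)=0$, contradicting the definition of $v_+$.
\end{proof}

\section{Equality of the limiting directions: proof of Lemma \ref{l:equality}}\label{s:equality}

\subsection{A squaring inequality}

Consider the parallelogram of Figure \ref{f:parallelogram}. To finish on the right of its top vertex, the walk has to overtake both its left boundary and its right boundary. The long sides have a direction larger than $v_+$, so they are unlikely to be overtaken. The walk must therefore overtake the two short sides, and these lie in non-adjacent strips.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \y in {0,1,2,3} \draw[dotted] (-1,\y) -- (5.5,\y);
\draw (-1,0) node[left] {$0$};
\draw (-1,1) node[left] {$H$};
\draw (-1,2) node[left] {$2H$};
\draw (-1,3) node[left] {$3H$};
\draw (0,0) -- (3.6,2);
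\draw (0.3,1) -- (3.9,3);
\draw[ultra thick] (0,0) -- (0.3,1);
\draw[ultra thick] (3.6,2) -- (3.9,3);
\foreach \x/\y in {0/0,0.3/1,2.1/2,3.9/3,1.8/1,3.6/2} \fill (\x,\y) circle (.06);
\draw (0.1,0.55) node[left] {$u$};
\draw (3.8,2.45) node[right] {$u$};
\draw (1,1.65) node {$v$};
\draw (2.9,1.35) node {$v$};
\draw (3.9,3) node[above] {$(a+2a',3H)$};
\end{tikzpicture}
\caption{The two broken lines in the proof of Lemma \ref{l:square}. Their sides have directions close to $u<v_+$ and $v>v_+$.}
\label{f:parallelogram}
\end{figure}

\begin{lemma}\label{l:square}
For every $\delta>0$, we have $q(v_+-\delta/4)\le q(v_+-\delta)^2$.
\end{lemma}

\begin{proof}
Let $u=v_+-\delta$ and $v=v_++\delta/10$. For $H\ge4$, let $a=uH+3\sqrt H$ and $a'=vH+3\sqrt H$. Since $(u+2v)/3=v_+-4\delta/15<v_+-\delta/4$, for $H$ large we have
\[
p_{3H}(v_+-\delta/4)\le\PP(\xi_3>a+2a').
\]
Suppose that $\xi_3>a+2a'$. Compare $(\xi_0,\xi_1,\xi_2,\xi_3)$ with each of the sequences
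\[
(0,\ a,\ a+a',\ a+2a')\qquad\text{and}\qquad(0,\ a',\ 2a',\ a+2a'),
\]
and consider the first index at which it is strictly larger. Since $\xi_0=0$, we see that both events
\[
A_0(0,u)\cup A_1(a,v)\cup A_2(a+a',v)\qquad\text{and}\qquad A_0(0,v)\cup A_1(a',v)\cup A_2(2a',u)
\]
occur. So either one of the four events with direction $v$ occurs, or $A_0(0,u)\cap A_2(2a',u)$ does. By Proposition \ref{p:decoupling},
\[
p_{3H}(v_+-\delta/4)\le p_H(u)^2+4p_H(v)+CH^{-\alpha}.
\]
By \eqref{e:upper}, $p_H(v)$ tends to $0$. Taking the lower limit as $H\to\infty$ proves the lemma.
\end{proof}

\subsection{Final proof of Lemma \ref{l:equality}}

Let $\delta>0$. We apply Lemma \ref{l:square} $k$ times, and then \eqref{e:lower}. For all large $k$, this gives
\[
q(v_+-\delta)^{2^k}\ \ge\ q(v_+-4^{-k}\delta)\ \ge\ \frac{c_2\,\delta^2}{4}\,16^{-k}.
\]
Taking $2^k$-th roots and letting $k\to\infty$, we find $q(v_+-\delta)=1$. Hence $\tilde p_H(v_+-\delta)\le1-p_H(v_+-\delta)\to0$, so that $v_-\ge v_+-\delta$. As $\delta$ is arbitrary, $v_-\ge v_+$.

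If this inequality were strict, we could choose $v_+<u<v<v_-$. Then $p_H(u)+\tilde p_H(v)\ge1$ for every $H$, while both terms tend to $0$ by \eqref{e:upper}. Therefore $v_-=v_+$. This proves Lemma \ref{l:equality}, and with it Lemma \ref{l:hitting} and Theorem \ref{t:direction}.\qed

\section{Applications}\label{s:applications}

Suppose that $\inf_{s\in S}\kappa(s,(0,1))>1/2$. Then Assumption \ref{a:ballistic} holds by the Azuma--Hoeffding inequality, and for a stationary environment only the mixing remains to be checked. Mixing exponents for several models are given in \cite[Section 7]{All23b}, and Theorem \ref{t:direction} applies whenever they are positive. For Boolean percolation, it is thus enough that the radii have a finite moment of some order larger than $2$, instead of $14$. For the sign of a Gaussian field whose convolution kernel decays like $|x|^{-\lambda}$, the condition $\lambda>31/2$ becomes $\lambda>7/2$.

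As in \cite{All23b}, the conclusion concerns the direction only. Proposition \ref{p:barrier} compares exit positions and says nothing about exit times, so our argument does not settle the convergence of $Z_n/n$ conjectured there.

\end{document}
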